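# A short proof of the Reeve-Black–Vivaldi density theorem for discretised rotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reeve-Black and Vivaldi studied the lattice map $(x,y)\mapsto(\lfloor\lambda x\rfloor-y,\,x)$ as $\lambda\to0^+$. They proved that its return map commutes with a lattice of translations and that, under a coprimality condition, the symmetric fixed points of the return map have an explicit positive density. We give a short, self-contained proof of both results. The first comes from one linear relation in each box of a grid, and the second from the Chinese remainder theorem.

## 1. The theorem

We use the definitions of [1], but on $\mathbb Z^2$ rather than its copy rescaled by $\lambda>0$. Put $f(s)=\lfloor\lambda s\rfloor$ and $g(s)=\lceil\lambda s\rceil=-f(-s)$, and let
$$F(x,y)=(f(x)-y,\,x),\qquad T=F^4,\qquad G(x,y)=(y,x),\qquad H(x,y)=FG(x,y)=(f(y)-x,\,y).$$
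Both $G$ and $H$ are involutions, so each conjugates $F$ to $F^{-1}$. A point $z$ is *symmetric* if its $F$-orbit is $G$-invariant, or equivalently contains $Gz$.

**Polygons.** *Column* $m$ is $\{f(x)=m\}$, *row* $n$ is $\{f(y)=n\}$, and their intersection is the *box* $B_{m,n}$. The points $(m,n)/\lambda$ are *corners*. Let $P$ be the piecewise affine interpolation of $s^2$ at the integers, and put $h(x,y)=P(\lambda x)+P(\lambda y)$. On $B_{m,n}$ the function $h$ has gradient $\lambda(2m+1,2n+1)$, so it is constant in the direction
$$w_{m,n}=(2n+1,\,-2m-1).$$
Its level sets are convex polygons with the symmetries of the square. Its values at corners are the sums of two squares.

Fix consecutive sums of two squares $e<e'$, and let $\mathcal A=\{e<h<e'\}$. Each polygon in $\mathcal A$ avoids the corners and crosses exactly the boxes that meet $\mathcal A$. In each quadrant these boxes form a monotone staircase.

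A vertex of such a polygon lies between two boxes. Give it the *weight* $|2n+1|$ if they share row $n$, and $|2m+1|$ if they share column $m$. Let $c_1,c_2,\dots$ be the weights read clockwise from the positive diagonal, with the $k$th vertex on the positive $x$-axis. (In [1], $c_j=2v_j+1$.) Then $c_{2k-j}=c_j$, and
$$a:=c_1=2v+1,\qquad b:=c_k=2V+1,\qquad\text{where } v=\lfloor\sqrt{e/2}\rfloor,\quad V=\lfloor\sqrt e\rfloor .$$

**The lattice.** Let $\ell_j=c_jc_{j+1}$ if $c_j\ne c_{j+1}$, and $\ell_j=c_j$ otherwise. Put
$$q=\operatorname{lcm}(a^2,\ell_1,\dots,\ell_{k-1}),\qquad w=w_{v,v}=(a,-a),\qquad \mathbb L=\mathbb Zw+\mathbb Z(0,q/a).$$
The lattice $\mathbb L$ has index $q$. Since $q/a^2$ is odd, it equals the lattice $\langle \mathbf L,\frac12(\mathbf L-w)\rangle$ of [1], where $\mathbf L=(q/a,q/a)$.

**The return map.** Write $d(x,y)=x-y$, and let $\Phi$ be the first return map of $F$ to
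$$X=\{p\in\mathbb Z_{\ge0}^2:\ |d(p)|\le|d(Tp)|,\ \ |d(p)|<|d(T^{-1}p)|\}.$$
The *return orbit* of $z$ is its $F$-orbit from $z$ to $\Phi(z)$. Let $\Lambda$ be the set of $p$ for which $p$ and $Tp$ lie in different boxes. Let $\Sigma$ be the set of $p\in\Lambda$ such that $\|p-(m,n)/\lambda\|_\infty\le\|w_{m,n}\|_\infty+2$ for some $m,n$.

A point $z\in X$ is *regular* if $z,\Phi(z)\notin\Lambda$ and its return orbit lies in $\mathcal A\setminus\Sigma$. Finally $X^e=X\cap h^{-1}(I)$, where $I\subset(e,e')$ is the largest interval for which all these points are regular.

> **Theorem.** Fix $e$, and let $\lambda$ be sufficiently small.
>
> **(A)** If $l\in\mathbb L$ and $z,z+l\in X^e$, then $\Phi(z+l)\equiv\Phi(z)+l \pmod{\mathbb Zw}$.
>
> **(B)** Suppose that $a$ is coprime to every $c_j\ne a$, or that $b$ is coprime to every $c_j\neq b$. Then the symmetric fixed points of $\Phi$ in $X^e$ occupy exactly $q/(ab)$ classes modulo $\mathbb L$, independently of $\lambda$. Their proportion in $X^e$ is
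> $$\frac1{(2\lfloor\sqrt e\rfloor+1)(2\lfloor\sqrt{e/2}\rfloor+1)}+O(\lambda).$$

The hypothesis of (B) holds for infinitely many $e$, for example whenever $b$ is prime.

**Previous work.** The theorem is due to Reeve-Black and Vivaldi [2, Theorems A and B]. It is the main result of the thesis [1, §4.2]. The sequel [3] treats large amplitudes. Akiyama and Pethő [4] proved that there are infinitely many periodic orbits for every $|\lambda|<2$.

The only proof of the theorem known to me is that of [1, 2]. It computes the round-off error at each vertex and assigns a symbolic code to each orbit. An induction, which solves a Diophantine equation for the transit times, identifies the cylinder sets with cosets of a chain of lattices. The two hypotheses of (B) then need separate equidistribution lemmas, one of them another long induction.

**What is new.** The contribution here is the proof. Passing from one box to the next is a bijection that commutes with translation along their common side, and this is all we need to know about it. Codes, cylinder sets, vertex errors and transit times disappear. Both hypotheses of (B) become cases of one application of the Chinese remainder theorem.

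Sections 2 and 3 contain this argument. Section 4 checks from the definitions that it applies to every point of $X^e$. No result of [1, 2] is assumed.

The four-step formula (1) and the two congruences (5) appear in [1] in other notation. Carrying a common multiple around a polygon is also the mechanism behind bounded orbits in quasi-rational outer billiards [5, 6, 7]. Finding periodic orbits from two involutions is classical; see [8].

## 2. Transporting translations

The first four iterates of $(x,y)$ under $F$ are $(-y_1,x)$, $(-x_1,-y_1)$, $(y_2,-x_1)$ and $(x_2,y_2)$, where
$$y_1=y-f(x),\qquad x_1=x+g(y_1),\qquad y_2=y_1-g(x_1),\qquad x_2=x_1+f(y_2).\tag{1}$$
So $T$ is a product of four shears. Freezing two of them gives two families of bijections of $\mathbb Z^2$.

- The *row map* $R_n$ replaces $g(y_1),f(y_2)$ by $n+1,n$. It adds $2n+1$ to $x$ and commutes with vertical translations.
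- The *column map* $C_m$ replaces $f(x),g(x_1)$ by $m,m+1$. It subtracts $2m+1$ from $y$ and commutes with horizontal translations.

If $p$ and $R_np$ both lie in column $m$, then $R_np=p+w_{m,n}$. Indeed, $x_1$ is the half-integer $(x+x_2)/2$ rounded up, so $g(x_1)=m+1$. Likewise, if $p$ and $C_mp$ both lie in row $n$, then $C_mp=p+w_{m,n}$.

Thus, for small $\lambda$, each $R_n$-orbit crosses column $m$ along exactly one coset of $\mathbb Zw_{m,n}$, and each coset arises from exactly one orbit. This holds for every $m$, so following $R_n$-orbits gives a bijection
$$\mathbb Z^2/\mathbb Zw_{m,n}\longrightarrow\mathbb Z^2/\mathbb Zw_{m+1,n}$$
that commutes with vertical translations. In the same way, $C_m$ gives a bijection for vertically adjacent boxes that commutes with horizontal translations.

The top quarter $y\ge|x|$ of a polygon in $\mathcal A$ crosses, from left to right, boxes
$$B_0=B_{-v-1,v},\ \dots,\ B_{k-1}=B_{-1,V},\ B_k=B_{0,V},\ \dots,\ B_{2k-1}=B_{v,v}.$$
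By symmetry its vertices have weights $c_1,\dots,c_{2k-1}$. For $B_j=B_{m,n}$ put $\Gamma_j=\mathbb Z^2/\mathbb Zw_{m,n}$, and write $[p]$ for the class of $p$. Let $\psi_j:\Gamma_{j-1}\to\Gamma_j$ be the bijection just constructed.

Let $u_j$ be the unit vector along the common side of $B_{j-1}$ and $B_j$, directed so that $h$ increases. Then
$$\psi_j(\xi+u_j)=\psi_j(\xi)+u_j.\tag{2}$$
Moreover, for $0<j<2k-1$,
$$\frac Q{c_j}\,u_j=\frac Q{c_{j+1}}\,u_{j+1}\quad\text{in }\Gamma_j,\qquad\text{whenever }\ell_j\mid Q.\tag{3}$$
If the staircase goes straight through $B_j=B_{m,n}$, the two sides of (3) are identical. If it turns, the two weights are $|2m+1|<2n+1$, so $\ell_j=c_jc_{j+1}$, and (3) follows from $w_{m,n}=\pm(c_{j+1}u_j-c_ju_{j+1})$.

Let $\Gamma=\Gamma_{2k-1}=\mathbb Z^2/\mathbb Zw$. On $B_{v,v}$, $F$ is the affine map $(x,y)\mapsto(v-y,x)$. This affine map induces a bijection $\psi_0:\Gamma\to\Gamma_0$. Put
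$$\Psi_j=\psi_j\cdots\psi_1\psi_0:\Gamma\to\Gamma_j .$$
When $a^2\mid Q$, let $\theta_Q=[(0,Q/a)]=[(Q/a,0)]\in\Gamma$. Since $u_1$ is $(-1,0)$ or $(0,1)$, we have $\psi_0(\xi+\theta_Q)=\psi_0(\xi)+(Q/a)u_1$. Applying (2) and (3) alternately gives
$$\Psi_j(\xi+\theta_Q)=\Psi_j(\xi)+\frac Q{c_j}u_j\qquad\text{whenever } a^2,\ell_1,\dots,\ell_{j-1}\text{ divide }Q.\tag{4}$$
Take $Q=q$ and $j=2k-1$. Since $u_{2k-1}$ is $(1,0)$ or $(0,1)$, we obtain:

**Lemma 1.** *The map $\Psi_{2k-1}:\Gamma\to\Gamma$ commutes with translation by $\theta_q$, and hence by every element of $\mathbb L$.*

## 3. Counting

Define
$$S=\{[(x,y)]\in\Gamma:\ x\equiv y \bmod a\},\qquad S'=\{[(x,y)]\in\Gamma_k:\ 2x\equiv V\bmod b\}.\tag{5}$$

**Lemma 2.** *Under the hypothesis of (B), the set $S\cap\Psi_k^{-1}S'$ consists of $q/(ab)$ classes modulo $\mathbb L$.*

*Proof.* By (4), the maps $\Psi_j$ identify the $q$-element set $\bar\Gamma=\mathbb Z^2/\mathbb L$ with each group $\bar\Gamma_j=\Gamma_j/\langle(q/c_j)u_j\rangle$. The sets $S$ and $S'$ descend to fibres of the surjective homomorphisms $x-y:\bar\Gamma\to\mathbb Z/a$ and $2x:\bar\Gamma_k\to\mathbb Z/b$. They therefore have $q/a$ and $q/b$ elements.

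If $a=b$, all the $B_j$ lie in one row, and $\Psi_k(\xi+(1,0))=\Psi_k(\xi)+(0,1)$. So $\Psi_k^{-1}S'$ is invariant under $(1,0)$, and it meets the $a$ fibres of $x-y$ equally. This proves the lemma in that case.

Suppose $a<b$. Along $B_0,\dots,B_{k-1}$, the numbers $2n+1$ increase from $a$ to $b$ and the numbers $|2m+1|$ decrease from $a$. So in $c_1,\dots,c_k$ the entries equal to $a$ form an initial segment, and those equal to $b$ form a final segment. Either hypothesis of (B) therefore gives an index $1\le i<k$ with
$$\gcd(c_1\cdots c_i,\ c_{i+1}\cdots c_k)=1.$$
This is all we shall use. It gives a coprime factorisation $q=q_-q_+$, where
$$q_-=\operatorname{lcm}(a^2,\ell_1,\dots,\ell_{i-1}),\qquad q_+=\operatorname{lcm}(\ell_{i+1},\dots,\ell_{k-1},b).$$

View both $S$ and $S'$ in $\bar\Gamma_i$, and put
$$\alpha=\frac{q_-}{c_i}u_i,\qquad\beta=\frac{q_+}{c_{i+1}}u_{i+1}.$$
By (4), translation by $\alpha$ corresponds to translation by $\theta_{q_-}$ in $\Gamma$, so it preserves $S$. By (2) and (3), translation by $\beta$ corresponds to a vertical translation in $\Gamma_k$, so it preserves $S'$.

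In $\Gamma_i$ the elements $\alpha,\beta$ have infinite order, and $q_+\alpha=q_-\beta=(q/c_i)u_i$. So in $\bar\Gamma_i$ they have the coprime orders $q_+$ and $q_-$, and $\bar\Gamma_i=\langle\alpha\rangle\oplus\langle\beta\rangle$. Each coset of $\langle\alpha\rangle$ thus meets each coset of $\langle\beta\rangle$ exactly once. Hence the intersection of $S$ and $S'$ has
$$\frac{q/a}{q_+}\cdot\frac{q/b}{q_-}=\frac q{ab}$$
elements. ∎

The next proposition connects these two lemmas with the dynamics. It is proved in Section 4.

**Proposition 3.** *Let $e\ge1$ and let $\lambda$ be small.*

1. *$X^e$ is the union of $O(1)$ points and a strip $\{-a\le x-y<a,\ x+y\in J\}$, where $J$ is an interval of length $(e'-e)/(a\lambda)+O(1)$.*
2. *For $z\in X^e$, we have $[\Phi(z)]=\Psi_{2k-1}[z]$.*
3. *A point $z\in X^e$ is a symmetric fixed point of $\Phi$ if and only if $[z]\in S\cap\Psi_k^{-1}S'$.*

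**Proof of the Theorem.** Let $e\ge1$. Part (A) follows from Lemma 1 and Proposition 3(2). In the strip, any $q/a$ consecutive values of $x+y$ give exactly one representative of each class modulo $\mathbb L$. So (B) follows from Lemma 2 and Proposition 3(1),(3).

If $e=0$, then $a=b=q=1$. Consider a segment $x+y=N$, $x,y\ge0$, with $0<N<1/\lambda$. For $y\ge1$, (1) gives $T(x,y)=(x+1,y-1)$, and the three intermediate iterates lie outside the first quadrant. Also $F(N,0)=(0,N)$. So the segment is the first-quadrant part of one symmetric periodic orbit. Only its point with $d\in\{-1,0\}$ can lie in $X$. That point does lie in $X$, and is regular, unless $N$ is within $O(1)$ of $0$ or $1/\lambda$. Thus $X^0$ is nonempty and consists of symmetric fixed points, which gives (A) and (B). ∎

## 4. Proof of Proposition 3

Implied constants depend only on $e$, and *near* means within distance $O(1)$. Let
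$$K=\{e-\tfrac12\le h\le e'+\tfrac12,\quad y\ge|x|/2\}.$$
On $K$ the coordinate $y$ is of order $1/\lambda$. Throughout this range of $h$, each shear in (1) moves points by $O(1)$, and $F$ is within $O(1)$ of the anticlockwise quarter-turn. A displacement of $O(1)$ changes $h$ by $O(\lambda)$.

### Step 1. Outside $\Sigma$, $T$ is a row map or a column map

Let $p=(x,y)\in K\cap B_{m,n}$. From (1),
$$x<x_1\le x_2,\qquad y_2\ge y\ \text{ if }x<0,\qquad y_2<y\ \text{ if }x\ge0.\tag{6}$$
(For $x<0$, use $f(x)\le-1$ and $g(x_1)\le1$.)

If $Tp$ is in column $m$, then $g(x_1)=m+1$, so $Tp=C_mp$. In particular, if $p\notin\Lambda$, then $Tp=p+w_{m,n}$ and $h(Tp)=h(p)$.

If instead $Tp$ is in column $M=m+1$ and $p\notin\Sigma$, then $Tp$ is in row $n$ and $Tp=R_np$. This is clear unless some $N/\lambda$, $N\in\mathbb Z$, lies in the closed interval spanned by $y,y_1,y_2$. In that case
$$|x-M/\lambda|\le g(y_1)+f(y_2)\le2N+1,$$
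$$|y-N/\lambda|\le|f(x)|+|g(x_1)|\le|M-1|+\max(|M|,|M+1|)\le|2M+1|+2,$$
which puts $p$ in $\Sigma$.

### Step 2. The first return

Call a string of consecutive $T$-iterates in $K\cap\{x\ge0\}$ a *passage*. By (6), $d$ increases strictly along a passage, in steps of size $O(1)$. Together with $T^{-1}=GTG$, this shows that in our range of $h$ the set $X$ consists of the points near the positive diagonal that satisfy
$$d(T^{-1}p)+d(p)<0\le d(p)+d(Tp).\tag{7}$$
A passage therefore contains at most one point of $X$.

Let $z\in X\cap\mathcal A$ and put $p_j=T^jFz$. The point $p_0$ is near the ray $y=-x>0$. Call $p_0,p_1,\dots$, until it leaves $K$, the *run*. By (6) the run is finite and changes box only $O(1)$ times. By Step 1, $h=h(z)+O(\lambda)$ along it. So it moves from left to right near the polygon through $z$, and leaves $K$ across the ray $y=x/2$. By (7) it contains exactly one point $p_t$ of $X$.

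The other points of the $F$-orbit from $z$ to $p_t$ are $Fp_j$ and $F^2p_j$ for $0\le j<t$, and $F^{-1}p_j=T^jz$ for $0\le j\le t$. They follow the left, bottom and right quarters of the polygon, respectively. The only ones near the positive diagonal are the $T^jz$ with $j=O(1)$, and these lie in a passage through $z$. Hence
$$\Phi(z)=p_t,$$
and $h=h(z)+O(\lambda)$ on the whole return orbit.

Now take $C$ large and suppose $e+C\lambda<h(z)<e'-C\lambda$. Then the return orbit stays in $\mathcal A$ and is never near a corner. Points of $\Sigma$ are near corners, and so are points of $\Lambda$ near the diagonal. Thus $z$ is regular.

Near the diagonal in this range of $h$, we have $T^{\pm1}p=p\pm w$, so (7) reads $-a\le d(p)<a$. There $h$ is an affine function of $x+y$ with slope $a\lambda$. Only $O(1)$ points of $X\cap\mathcal A$ fall outside this range. This proves part 1.

### Step 3. The itinerary

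Let $z\in X^e$. We first locate the endpoints $p_0$ and $p_t$.

Suppose $p\in(X\cap\mathcal A)\setminus\Lambda$ and $d(p)\le0$. Then $d(Tp)>0$, so the box containing $p$ and $Tp$ is a diagonal box, and must be $B_{v,v}$. Hence $Tp=p+w$, and (7) gives $d(p)\ge-a$.

If $d(z)\le0$, this applies to $z$. If $d(z)>0$, then $Gz$ satisfies (7) with both inequalities strict. Since $h(Gz)=h(z)$, we get $Gz\in X^e$, and the observation applies to $Gz$. In both cases
$$z\in B_{v,v},\qquad Tz=z+w\in B_{v,v},\qquad -a\le d(z)<a.\tag{8}$$
For $z=(x,y)$ this gives $g(y-v)=v+1$, so $p_0=(v-y,x)\in B_0$.

Next, $p_t\in B_{v,v}$. Otherwise the same observation gives $d(p_t)>0$, so $p_t\in B_{M,M-1}$ for some $M$. Write $p_{t-1}=(x,y)$. By (7), $x<y$, so $p_{t-1}\in\Lambda$. By (1),
$$M/\lambda-(2M+1)\le x_2-(2M+1)\le x<y\le y_2+(2M+1)<M/\lambda+(2M+1).$$
This puts $p_{t-1}$ in $\Sigma$, contrary to regularity.

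The points $p_0,\dots,p_t$ lie in $\mathcal A\setminus\Sigma$. By Step 1 they change box only across sides, and by (6) they must follow the staircase in each quadrant.

They also cross $x=0$ in row $V$. For suppose that a step from $p=(x,y)$ crossed in a row $n<V$. Then $|x|\le2n+1$ and $h(p)>(n+1)^2$. These force $0<(n+1)/\lambda-y<1$, which puts $p$ in $\Sigma$.

So $p_0,\dots,p_t$ visit $B_0,\dots,B_{2k-1}$ in order. By Step 1 and the definition of $\psi_j$, those in $B_j$ have class $\Psi_j[z]$. Taking $j=2k-1$ proves part 2.

### Step 4. Symmetry

By (8), $[z]\in S$ if and only if $d(z)\in\{0,-a\}$, that is, if and only if
$$Gz=T^rz\quad\text{with } r\in\{0,1\}.\tag{9}$$
Condition (9) makes $z$ symmetric. Conversely, let $z$ be a symmetric fixed point. Then $Gz$ lies on the return orbit near the positive diagonal, and so, by Step 2, in a passage through $z$. By (7), every point of that passage other than $z$ and $Tz$ has $|d|>|d(z)|$. So (9) holds.

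It remains to show, assuming (9), that $p_t=z$ if and only if $\Psi_k[z]\in S'$. Since $HF=G$,
$$Hp_j=T^{-j}Gz=T^{r-j}z.\tag{10}$$
Let $p_s=(x,y)$ be the last point of the run with $x<0$. It lies in row $V$, with $-b\le x<0$, and
$$Hp_s=(V-x,\,y),\qquad p_{s+1}=R_Vp_s=\bigl(x+b,\ y-f(x)-g(x+V+1)\bigr)\in B_k.$$
Thus $\Psi_k[z]\in S'$ means $2x\equiv V\pmod b$.

Suppose $p_t=z$. By (10), $Hp_s=p_{t+r-s}$, which is one of $p_0,\dots,p_t$ and lies in row $V$. The points of this sequence in row $V$ are consecutive, and their abscissas increase in steps of $b$. Hence $V-x\equiv x\pmod b$.

Conversely, suppose $2x\equiv V\pmod b$. Then $2x=V-b$ or $2x=V-2b$. In the first case $x+V+1=-x$, so $Hp_s=p_{s+1}$. In the second case $Hp_{s+1}=p_{s+1}$. As $H$ reverses $T$, it follows that $Hp_j=p_{\sigma-j}$ for all $j$, where $\sigma=2s+1$ or $2s+2$ respectively.

The map $H$ is within $O(1)$ of reflection in the $y$-axis. So $p_0,\dots,p_\sigma$ all lie near the top quarter of the polygon, and they belong to the run. By (10), $p_{\sigma-r}=Hp_r=z\in X$. The only point of $X$ in the run is $p_t$, so $p_t=z$. This proves part 3. ∎

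## References

1. H. Reeve-Black, *Near-integrable behaviour in a family of discretised rotations*, PhD thesis, Queen Mary University of London, 2014. arXiv:1405.7913.
2. H. Reeve-Black and F. Vivaldi, Near-integrable behaviour in a family of discretized rotations, *Nonlinearity* 26 (2013). arXiv:1208.1132.
3. H. Reeve-Black and F. Vivaldi, Asymptotics in a family of linked strip maps, *Physica D* 290 (2015). arXiv:1405.7918.
4. S. Akiyama and A. Pethő, Discretized rotation has infinitely many periodic orbits, *Nonlinearity* 26 (2013). arXiv:1206.3868.
5. F. Vivaldi and A. V. Shaidenko, Global stability of a class of discontinuous dual billiards, *Comm. Math. Phys.* 110 (1987).
6. R. Kołodziej, The antibilliard outside a polygon, *Bull. Polish Acad. Sci. Math.* 37 (1989).
7. E. Gutkin and N. Simányi, Dual polygonal billiards and necklace dynamics, *Comm. Math. Phys.* 143 (1992).
8. J. S. W. Lamb and J. A. G. Roberts, Time-reversal symmetry in dynamical systems: a survey, *Physica D* 112 (1998).
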